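\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{property}{Property}

\begin{document}
\title{On the Distance to the Random Unitary Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far a unital channel in dimension $d$ can be from the set of random unitary channels, and how well this distance can be computed. In both the normalised diamond norm and the normalised trace norm, the largest distance is $1/2-\Theta(1/\log d)$. For every $\eta>0$, it is NP-hard to tell a random unitary channel from a unital channel at distance at least $1/2-\eta$. Earlier hardness results for this problem had an inverse-polynomial gap; the present gap is the largest possible. For the distance measure of Audenaert and Scheel we likewise find the asymptotic maximum, $\sqrt{2/d}$, and show that it is NP-hard to tell this value from zero.
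\end{abstract}
\maketitle

\section{Introduction}

This paper settles two questions about random unitary channels, the maps of the form
\[
\rho\mapsto\sum_i p_i\,U_i\rho U_i^\dagger
\]
with probabilities $p_i$ and unitaries $U_i$. Audenaert and Scheel \cite{AS} gave a necessary and sufficient condition for a channel to have this form, and turned it into a distance measure $D$. Both require a non-convex search. Our first question is whether an efficient test exists if it only has to reject channels that are very far from random unitary. The second is how far away a unital channel can be.

Random unitary channels describe noise that comes from classical uncertainty. The distance to this set tells us how clearly an experiment can reveal noise of any other origin. The two questions thus ask how strong such evidence can be, and whether it can be extracted from a complete description of the channel.

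We show that every unital channel in dimension $d$ is within normalised diamond distance $1/2-c/\log d$ of a random unitary one, and that only the constant $c$ can be improved. We also show that it is NP-hard to separate distance $0$ from distance $1/2-\eta$, for any fixed $\eta>0$. Unless P${}={}$NP, no efficient estimate of the distance therefore has a worst-case error below $1/4-\eta$, while the constant guess $1/4$ has error at most $1/4$.

Section \ref{sec:prelim} fixes notation and recalls earlier work. The hardness result is proved in Section \ref{sec:det}, and the bound on the distance in Section \ref{sec:dist}. Section \ref{sec:eoa} gives a consequence for the entanglement of assistance.

\section{Preliminaries}\label{sec:prelim}

Let $\cN$ be the set of unital channels on $d\times d$ matrices, $d\ge2$, and let $\cM\subseteq\cN$ be the random unitary ones. The inclusion is strict for $d\ge3$ \cite{LS}. Witnesses and lower bounds for the distance of particular channels to $\cM$ were given in \cite{MW,YDX}. Lee and Watrous \cite{LW} proved that membership in $\cM$ is NP-hard under Turing reductions, for channels at an inverse-polynomial distance from the boundary.

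Linear optimisation over $\cM$ is better understood. For positive semidefinite objectives it is the little non-commutative Grothendieck problem. Relaxing $\cM$ to $\cN$ costs at most a factor $2$ \cite{H,NRV}. This factor is optimal as $d\to\infty$ \cite{HI}, and Bri\"et, Regev and Saket \cite{BRS} showed that it is NP-hard to beat. By duality, the limiting value $1/2$ of the distance is implicit in \cite{H,HI}. What is new here is the dependence on $d$, and the hardness of recognising a \emph{given} channel at the optimal gap.

Throughout, $c$ and $C$ denote positive absolute constants, $a\lesssim b$ means $a\le Cb$, and logarithms are natural. Schatten norms are written $\|\cdot\|_p$, and $\tau$ is the normalised trace.

\subsection{State Representatives and Distances}

Put $\ket{A}=(A\otimes\id)\,d^{-1/2}\sum_i\ket{i,i}$, so that $\langle A|B\rangle=\tau(A^\dagger B)$. A channel $\Phi$ with Kraus operators $A_i$ has the state representative $\rho_\Phi=\sum_i\ket{A_i}\bra{A_i}$, with which we identify it. The span of the $A_i$ is its \emph{Kraus space}. We use the distances
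\[
\delta_1(\Phi)=\min_{\Psi\in\cM}\tfrac12\|\rho_\Phi-\rho_\Psi\|_1\ \le\
\delta_\diamond(\Phi)=\min_{\Psi\in\cM}\tfrac12\|\Phi-\Psi\|_\diamond .
\]
For a pure state with reduction $\sigma$, the measure of \cite{AS} is $\sqrt2\,\|\sigma-\id/d\|_2$. Its smallest average over pure-state decompositions of $\rho_\Phi$ is $D(\Phi)$. The largest average of the entropy of $\sigma$ is the entanglement of assistance $E_A(\Phi)$ \cite{EoA}.

\subsection{Thin Kraus Spaces}

Call $\Phi$ \emph{$\mu$-thin} if $(\tau|A|)^2\le\mu\,\tau(A^\dagger A)$ for every $A$ in its Kraus space.

\begin{lemma}\label{lem:thin}
If $\Phi$ is $\mu$-thin, then $\delta_1(\Phi)\ge1-\mu$, $D(\Phi)\ge\sqrt{(2/d)(1/\mu-1)}$ and $E_A(\Phi)\le\log(\mu d)$.
\end{lemma}
\textit{Proof.}
Let $P$ project onto the support of $\rho_\Phi$. For unitary $U$, the number $\bra{U}P\ket{U}$ is the maximum of $|\tau(A^\dagger U)|^2$ over $A$ in the Kraus space with $\tau(A^\dagger A)=1$. It is thus at most $\mu$, which gives the first bound.

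Every pure state in a decomposition of $\rho_\Phi$ is $\ket A$ for such an $A$, and has reduction $\sigma=AA^\dagger/d$. By H\"older's inequality, $\Tr\sigma^2=\tau|A|^4/d\ge1/(\mu d)$. The entropy of $\sigma$ is at most $\log(\Tr\sqrt\sigma)^2\le\log(\mu d)$.
\qed

The example of Haagerup and Itoh \cite{HI} gives thin channels. Take the Kraus operators $v\mapsto e_i\wedge v/\sqrt{n+1}$, $1\le i\le 2n+1$, from $\Lambda^n\C^{2n+1}$ to $\Lambda^{n+1}\C^{2n+1}$. Both spaces have dimension $d_n=\binom{2n+1}{n}\le4^n$, and the channel is unital. Every element of its Kraus space has rank at most $\binom{2n}{n}$. By Cauchy--Schwarz, it is $\frac{n+1}{2n+1}$-thin.

For general $d$, take $n=\lfloor\frac14\log_2d\rfloor$ and tensor these operators with the identity on $\C^{\lfloor d/d_n\rfloor}$. Add the projector on the remaining dimensions, fewer than $\sqrt d$ in number, as one more Kraus operator. The same rank count shows that
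\begin{equation}\label{eq:example}
\text{for every $d$, some $\Phi\in\cN$ is $(1/2+C/\log d)$-thin.}
\end{equation}

\subsection{Gaussian Kraus Operators}

For $\Phi\in\cN$, let $X=\sum_ig_iA_i$ with independent standard complex Gaussians $g_i$. Then $\rho_\Phi=\E\ket X\bra X$, and Wick's formula gives
\begin{equation}\label{eq:moments}
\E X^\dagger X=\E XX^\dagger=\id,\qquad \E(X^\dagger X)^2=\E(XX^\dagger)^2=2\cdot\id .
\end{equation}
If $X'$ is an independent copy and $|\omega|=1$, then $(X+\omega X')/\sqrt2$ is again a copy of $X$.

For random matrices we write $\langle a,b\rangle=\E\Tr a^\dagger b$ and $\|a\|^2=\langle a,a\rangle$. We also put
\[
\|a\|_\sharp^2=\max\big(\|\E a^\dagger a\|_\infty,\|\E aa^\dagger\|_\infty\big).
\]
The following standard bound will be used many times.

\begin{lemma}\label{lem:mult}
Let $F=\sum_a\xi_aB_a$ with independent standard real Gaussians $\xi_a$. Let $v$ be a matrix polynomial of degree at most $n$ in the $\xi_a$. Then $\|Fv\|$ and $\|vF\|$ are at most $2\sqrt{n+1}\,\|F\|_\sharp\|v\|$.
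\end{lemma}
\textit{Proof.}
Let $\|F\|_\sharp=1$. Write $\xi_a=\partial_a+\partial_a^*$, and recall that $\sum_a\|\partial_av\|^2\le n\|v\|^2$. Since $\sum_aB_aB_a^\dagger\le\id$, we have $\|\sum_aB_a\partial_av\|^2\le n\|v\|^2$. Since $\sum_aB_a^\dagger B_a\le\id$, the matrices $v_a=B_av$ obey
\[
\Big\|\sum_a\partial_a^*v_a\Big\|^2=\sum_a\|v_a\|^2+\sum_{a,b}\langle\partial_bv_a,\partial_av_b\rangle\le(1+n)\|v\|^2 .
\]
Add the two bounds. For $vF$, take adjoints.
\qed

\section{Recognising Random Unitary Channels}\label{sec:det}

\begin{theorem}\label{thm:hard}
For every $\eta>0$ there is a polynomial-time algorithm that maps a Boolean formula to the state representative of a unital channel $\Phi$, with entries in $\mathbb Q+i\mathbb Q$, as follows. If the formula is satisfiable, then $\Phi\in\cM$. If it is not, then $\Phi$ is $(1/2+\eta)$-thin, and hence $\delta_\diamond(\Phi)\ge\delta_1(\Phi)\ge1/2-\eta$.
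\end{theorem}

The reduction of \cite{BRS} produces a space of matrices that contains a unitary if the formula is satisfiable, and is thin otherwise. We borrow its Clifford gadget and its decoding argument, which builds on \cite{Khot,GRSW}. We need more, however. The algorithm must write down an actual mixture of these unitaries, without knowing any of them.

We achieve this by randomising the satisfying assignment until its second moments carry no information. The idea comes from zero-knowledge proofs \cite{DFKNS,KPT}, and was used for the quantum marginal problem in \cite{BG}.

Two published results are needed.
\begin{itemize}
\item \emph{The PCP theorem} \cite{ALMSS,Hastad}. For some $\beta>0$, a formula can be turned in polynomial time into a 3-CNF formula with three distinct variables per clause. The new formula is satisfiable if the old one is. Otherwise every assignment violates at least a fraction $\beta$ of its clauses.
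\item \emph{Parallel repetition} \cite{Raz}. If a two-prover game has value at most $1-\beta'$, its $r$-fold repetition has value at most $\alpha^r$. Here $\alpha<1$ depends only on $\beta'>0$ and the number of possible answers.
\end{itemize}
We assume from now on that the formula has the above 3-CNF form.

\subsection{Hiding the Assignment}

We compute modulo $2$. A clause $\kappa$ reads $(x_i+s_1)(x_j+s_2)(x_l+s_3)=0$ for some bits $s_1,s_2,s_3$. Split each variable into three \emph{shares}, $x_i=x_i^1+x_i^2+x_i^3$. The left-hand side then equals $\sum_zy_{\kappa,z}$, where $z$ runs over $\{1,2,3\}^3$ and
\[
y_{\kappa,z}=(x_i^{z_1}+s_1)(x_j^{z_2}+s_2)(x_l^{z_3}+s_3).
\]
Introduce a \emph{mask} bit $m_{\kappa,e}$ for each edge $e$ of the complete graph on the $27$ points $z$, and impose the constraints
\begin{equation}\label{eq:constraint}
y_{\kappa,z}=\sum_{e\ni z}m_{\kappa,e}.
\end{equation}
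Each constraint has $29$ variables and $2^{28}$ solutions. The $27$ constraints of a clause add up to the clause itself. For an unsatisfiable formula, every assignment therefore violates at least a fraction $\beta/27$ of the constraints.

\begin{lemma}\label{lem:hide}
If the formula is satisfiable, the system (\ref{eq:constraint}) has a random solution with the following property. For any two constraints, not necessarily distinct, the variables occurring in them are uniformly distributed over the values that satisfy those two constraints.
\end{lemma}
\textit{Proof.}
On a connected graph, the equations $\sum_{e\ni z}m_e=y_z$ are solvable exactly when $\sum_zy_z=0$. The number of solutions then does not depend on $y$. So we may fix a satisfying assignment, choose its shares uniformly, and choose the masks uniformly among the solutions of (\ref{eq:constraint}).

Two constraints contain at most two shares of each $x_i$, so the shares in them are independent uniform bits. Now condition on all shares. Every choice of the masks in the two constraints that satisfies both extends to a full solution, in the same number of ways. Indeed, the remaining graphs are connected and the remaining equations have even total parity. Finally, the number of such choices does not depend on the shares, because the equations of distinct constraints are linearly independent in the masks.
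\qed

\subsection{Construction of the Channel}

Fix integers $r$ and $t$, to be chosen below in terms of $\eta$. Let $u$ be a uniformly random $r\times t$ array of constraints. A \emph{label} of $u$ lists one solution for each cell, so there are $n=2^{28rt}$ labels.

A random \emph{view} $v$ of $u$ is obtained by choosing one cell in each row at random, and replacing its constraint by a random one of its variables. A label of $v$ gives a bit to each of these variables and a solution to each other cell. Restriction defines a map $\pi_{uv}$ from labels of $u$ to labels of $v$. It has three properties.
\begin{enumerate}
\item[(a)] Its fibres have size at most $s=2^{28r}$.
\item[(b)] For fixed $u$ and labels $a\ne a'$, we have $\Pr_v[\pi_{uv}(a)=\pi_{uv}(a')]\le1/t$.
\item[(c)] If the formula is unsatisfiable, any choice of labels $a_u$, $a_v$ has $\Pr[\pi_{uv}(a_u)=a_v]\le\alpha^r$, with an absolute $\alpha<1$.
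\end{enumerate}
Here (a) is clear. For (b), a cell in which $a$ and $a'$ differ must be a chosen one. For (c), consider the game in which one prover gives a solution of a random constraint, and the other must match it on a random one of its variables. Its value is at most $1-\beta/(27\cdot29)$. A labelling gives a strategy for its $r$-fold repetition, since the provers can generate the chosen positions and all other cells from shared randomness.

Extend $\pi_{uv}$ linearly to $\C^n$, with basis vectors $e_a$ indexed by labels. Let $\cL\subseteq\bigoplus_u\C^n$ be the space of those $b=(b_u)$ for which $b_v:=\pi_{uv}b_u$ depends on $v$ only.

Suppose that the formula is satisfiable. Draw an independent solution from Lemma \ref{lem:hide} for each of the $rt$ cell positions. These solutions give a label $a_u$ to every $u$, and the vector $b=(e_{a_u})_u$ lies in $\cL$. Put
\begin{equation}\label{eq:G}
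G=\E\,bb^\dagger .
\end{equation}
An entry of $G$ is a product, over the cell positions, of joint probabilities for two constraints. By Lemma \ref{lem:hide}, it is an explicit rational number that does not depend on the satisfying assignment.

The algorithm computes $G$ from this product rule for \emph{every} formula. The diagonal blocks are always $G_{uu}=\id/n$. If $G$ is not positive semidefinite, or its range is not in $\cL$, then the formula is unsatisfiable. The algorithm then outputs a fixed, sufficiently thin Haagerup--Itoh channel.

Otherwise, let $\sigma_1,\dots,\sigma_n$ be anticommuting tensor products of Pauli matrices. Following \cite{BRS}, define
\[
f(a)=\bigoplus_{\omega\in\{1,i\}^n}\sum_j\omega_ja_j\sigma_j\quad(a\in\C^n),\qquad
\Gamma(b)=\bigoplus_uf(b_u).
\]
The output is
\[
\Phi(\rho)=\sum_{p,q}G_{pq}\,\Gamma(e_p)\,\rho\,\Gamma(e_q)^\dagger ,
\]
where $p$ and $q$ run over all pairs $(u,a)$. This map is completely positive, with Kraus space contained in $\Gamma(\cL)$. Each $f(e_a)$ is unitary and $G_{uu}=\id/n$, so $\Phi$ is unital and trace-preserving. As $r$, $t$ and $n$ are constants, the construction takes polynomial time.

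\subsection{Proof of Theorem \ref{thm:hard}}

If the formula is satisfiable, the random vector $b$ in (\ref{eq:G}) makes $\Gamma(b)$ unitary, and $\Phi(\rho)=\E\,\Gamma(b)\rho\Gamma(b)^\dagger$. Hence $\Phi\in\cM$.

Now let it be unsatisfiable. Write $|a|$ for the Euclidean norm of a vector, and $|a|_\infty$ for the largest modulus of its entries. The matrix $A=\sum_jz_j\sigma_j$ satisfies $A^2=q\id$ with $q=\sum_jz_j^2$, and $A^\dagger A+AA^\dagger=2|z|^2\id$. Thus $|A|\,|A^\dagger|=|q|\id$, and $(|A|+|A^\dagger|)^2=2(|z|^2+|q|)\id$. This gives
\[
\tau|A|=\sqrt{(|z|^2+|q|)/2}.
\]
For $z_j=\omega_ja_j$, the average of $|q|^2$ over $\omega$ is $\sum_j|a_j|^4\le|a|_\infty^2|a|^2$. Therefore
\[
\tau|f(a)|\le\big(|a|+\sqrt{|a|_\infty|a|}\big)/\sqrt2,\qquad \tau\big(f(a)^\dagger f(a)\big)=|a|^2 .
\]
Take $b\in\cL$ with $\tau(\Gamma(b)^\dagger\Gamma(b))=\E_u|b_u|^2=1$. By Cauchy--Schwarz,
\[
\tau|\Gamma(b)|\le\big(1+(\E_u|b_u|_\infty)^{1/2}\big)/\sqrt2 .
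\]
Choose $\theta>0$ with $(1+2\sqrt\theta)^2\le1+2\eta$. Then choose $r$ with $\alpha^r<\theta^6/8$, and $t\ge128s^3/\theta^8$. It suffices to show that $\E_u|b_u|_\infty\le4\theta$.

Suppose not, and call $u$ \emph{good} if $|b_u|_\infty\ge\theta$ and $|b_u|\le1/\theta$. The other $u$ contribute at most $2\theta$ to $\E_u|b_u|_\infty$. By Cauchy--Schwarz, $u$ is good with probability at least $4\theta^2$.

Fix a good $u$, and call $a$ \emph{heavy} if $|b_u(a)|\ge\theta/(2s)$. There are at most $4s^2/\theta^4$ heavy labels. By (a) and (b), every label $a$ satisfies
\[
\E_v\,|b_v(\pi_{uv}a)-b_u(a)|^2\le s/(t\theta^2).
\]
By Markov's inequality and the choice of $t$, with probability at least $1/2$ over $v$ we have $|b_v(\pi_{uv}a)-b_u(a)|\le\theta/4$ for all heavy $a$.

For such a view, consider the list $\Lambda_v=\{\ell:|b_v(\ell)|\ge\theta/2\}$. It contains $\pi_{uv}(a_u)$, where $a_u$ is the position of a largest entry of $b_u$. By (a), each $\ell\in\Lambda_v$ has a heavy preimage $a$, and then $|b_u(a)|\ge\theta/4$. So $\Lambda_v$ has at most $16/\theta^4$ elements.

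The list depends only on $v$. Label each $u$ by $a_u$, and each $v$ by a random element of $\Lambda_v$ (arbitrarily if the list is empty). The labels agree with probability at least $4\theta^2\cdot\frac12\cdot\theta^4/16=\theta^6/8$, contradicting (c).
\qed

\section{The Largest Distance}\label{sec:dist}

\begin{theorem}\label{thm:dist}
Let $\lambda=1/2+c/\log d$, with a suitable absolute $c>0$. For every $\Phi\in\cN$ there is a $\Xi\in\cN$ such that $\lambda\Phi+(1-\lambda)\Xi\in\cM$. Moreover,
\[
\frac12-\frac{C}{\log d}\le\max_{\Phi\in\cN}\delta_1(\Phi)\le\max_{\Phi\in\cN}\delta_\diamond(\Phi)\le\frac12-\frac{c}{\log d}.
\]
\end{theorem}

The Haagerup--Itoh operators are fermionic creation operators. For large $n$, their Gaussian combination nearly satisfies $XX^\dagger X=2X$. We first show that this relation cannot hold too accurately in dimension $d$. We then show that every nearly extremal channel must satisfy it.

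\subsection{A Dimension Bound}

\begin{proposition}\label{prop:dim}
Let $X$ be the Gaussian Kraus operator of some $\Phi\in\cN$, and let $\psi\ge0$ be a fixed matrix with $\Tr\psi^2=1$. If
\[
\|[X^\dagger X,\psi]\|^2\le\varepsilon\quad\text{and}\quad\|(XX^\dagger X-2X)\psi\|^2\le\varepsilon,
\]
then $\varepsilon\ge c/\log d$.
\end{proposition}

We shall store about $1/\varepsilon$ bits in a space of dimension $d^2$, as in a random access code \cite{Nayak}. Dimension bounds from approximate anticommutation appear in \cite{OV}, with a smaller power of $1/\varepsilon$. The linear rate comes from (\ref{eq:walk}) below, which is the Markov type inequality for Hilbert space \cite{Ball}.

\textit{Proof.}
We may assume $0<\varepsilon\le1$. Write $a\approx b$ if $\|a-b\|\lesssim\sqrt\varepsilon$. Let $X_1,X_2$ be independent copies of $X$, and put $E_{ij}=X_i^\dagger X_j$.

Apply both hypotheses to $(X_1+\omega X_2)/\sqrt2$, multiply by $\bar\omega$, and average over the unit circle. After subtracting a term $(X_2E_{22}-2X_2)\psi\approx0$, this gives
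\begin{equation}\label{eq:polar}
[E_{12},\psi]\approx0,\qquad (X_1E_{12}+X_2E_{11}-2X_2)\psi\approx0 .
\end{equation}
By Lemma \ref{lem:mult}, $p\psi\approx\psi p$ for every fixed polynomial $p$ in the $E_{ij}$. For such polynomials, write $p\equiv q$ if $p\psi\approx q\psi$. This relation is then preserved by adjoints, and by multiplication with the $E_{ij}$ on either side.

Put $X_+=(X_1+X_2)/\sqrt2$ and $N_j=X_j^\dagger X_j-\id$ for $j\in\{1,2,+\}$. The second hypothesis gives $N_j^2\equiv\id$. Multiplying the second relation in (\ref{eq:polar}) from the left by $X_1^\dagger$ and by $X_2^\dagger$ gives
\[
N_1E_{12}+E_{12}N_1\equiv0,\qquad E_{21}E_{12}+E_{22}E_{11}-2E_{22}\equiv0 .
\]
Subtracting its adjoint from the last relation, we get $[N_1,N_2]\equiv0$. Now $N_+=(N_1+N_2)/2+h$ with $h=(E_{12}+E_{21})/2$, so $[N_1,N_+]\equiv2N_1h$. Since $N_1^2h\equiv h$ and $\E h^2=\id/2$,
\[
\|[N_1,N_+]\psi\|^2=2+O(\sqrt\varepsilon).
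\]

Next we pass to the Hermitian unitaries $R_j=\operatorname{sign}N_j$, where $\operatorname{sign}0=1$. Because $|\operatorname{sign}x-x|\le|x^2-1|$, we have $\|(R_j-N_j)v\|\le\|(N_j^2-\id)v\|$ for every $v$. Hence
\[
R_j\psi\approx N_j\psi\approx\psi N_j\approx\psi R_j,\qquad R_iR_j\psi\approx R_iN_j\psi\approx N_iN_j\psi .
\]
It follows that
\begin{equation}\label{eq:flip}
[R_1,\psi]\approx0,\qquad [R_2,R_1\psi]\approx0,\qquad \|[R_1,R_+\psi]\|^2=2+O(\sqrt\varepsilon).
\end{equation}

For a random matrix $v$, let $e(v)=\|[R',v]\|^2$, where $R'$ is a copy of $R_1$ independent of $v$. By (\ref{eq:flip}), $e(v)\lesssim\varepsilon$ for $v=\psi$, $R_+\psi$ and $\psi R_1$. The same holds for $v=R_+\psi R_1$, because
\[
[R',R_+\psi R_1]=[R',R_+\psi]R_1+R_+[R',\psi R_1]-R_+[R',\psi]R_1 .
\]
A \emph{random word} of length $m$ is a product $w$ of $m$ independent factors, each equal to $\id$ or to a copy of $R'$ with probability $1/2$. The map $\mathcal A(v)=(v+\E'R'vR')/2$, where $\E'$ averages over $R'$ only, satisfies $0\le\mathcal A\le1$ for the Hilbert--Schmidt inner product. So for $w$ independent of $v$,
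\begin{equation}\label{eq:walk}
\|[w,v]\|^2=2\langle v,(1-\mathcal A^m)v\rangle\le2m\langle v,(1-\mathcal A)v\rangle=m\,e(v)/2 .
\end{equation}

Take $n$ independent copies $(P_j,Q_j)$ of the pair $(R_1,R_+)$. Encode a uniformly random $x\in\{0,1\}^n$ as
\[
v_x=Q_1^{x_1}\cdots Q_n^{x_n}\psi,
\]
which is a unit vector in the $d^2$-dimensional space of matrices. To read $x_j$, measure the observable $v\mapsto P_jvP_j$. The outcome is $-1$ with probability $\|[P_j,v_x]\|_2^2/4$.

Given $x_j$, we have $v_x=aub\psi$, where $u=Q_j^{x_j}$ and $a,b$ are random words independent of $(P_j,Q_j)$. Apply (\ref{eq:walk}) to $b$ with $v=\psi$ and $\psi P_j$, and to $a$ with $v=u\psi$ and $u\psi P_j$. Up to errors $O(\sqrt{n\varepsilon})$ in $\|\cdot\|$, we obtain
\[
v_x=u\psi\,ab,\qquad v_xP_j=u\psi P_j\,ab,\qquad\text{and so}\qquad [P_j,v_x]=[P_j,u\psi]\,ab .
\]
Choose $n=\lfloor c_0/\varepsilon\rfloor$ with a small absolute $c_0>0$. If $n=0$ we are done. Otherwise, by (\ref{eq:flip}), the outcome $-1$ has average probability at most $0.1$ if $x_j=0$, and at least $0.4$ if $x_j=1$. The outcome thus has mutual information at least some absolute $c_1>0$ with $x_j$.

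Conditioning on all the $(P_j,Q_j)$ cannot decrease this information, since they are independent of $x$. The bits $x_j$ are independent, so Holevo's bound limits the sum of the $n$ conditional informations to $\log d^2$. Hence $nc_1\le2\log d$.
\qed

\subsection{A Khintchine Inequality}

Without the term $c/\log d$, the next bound follows from the non-commutative Khintchine inequality of Haagerup and Musat \cite{HM}.

\begin{proposition}\label{prop:khin}
Let $X$ be the Gaussian Kraus operator of some $\Phi\in\cN$. For all $Y,Z\ge0$,
\[
\E\|YX+XZ\|_1\ge\Big(\frac1{\sqrt2}+\frac c{\log d}\Big)\Tr(Y+Z).
\]
\end{proposition}
\textit{Proof.}
By scaling and continuity, assume $Y,Z>0$ and $\Tr(Y+Z)=1$. Put
\[
H=\begin{pmatrix}0&X\\X^\dagger&0\end{pmatrix},\quad W=Y\oplus Z,\quad B=\tfrac12(WH+HW),\quad T=H^3-2H .
\]
Then $\|B\|_1=\|YX+XZ\|_1$, and (\ref{eq:moments}) reads $\E H^2=\id$, $\E H^4=2\cdot\id$. Let $\varepsilon>0$ be any number with $\E\|B\|_1\le1/\sqrt2+\varepsilon$. We must show that $\varepsilon\ge c/\log d$.

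\emph{Step 1: the cubic relation for the weight $W$.}
The matrix $V=2\sqrt2\,H(2+H^2)^{-1}$ is a contraction. The identity
\[
\frac y{2+y}=\frac{3y}8-\frac{y^2}{16}+\frac{y(y-2)^2}{16(2+y)},
\]
applied to $y=H^2$, gives
\begin{equation}\label{eq:V}
\E\Tr VB=\frac1{\sqrt2}+\frac1{4\sqrt2}\,\|(2+H^2)^{-1/2}TW^{1/2}\|^2 .
\end{equation}
For a cubic matrix polynomial $v$, Lemma \ref{lem:mult} gives $\|(2+H^2)^{1/2}v\|^2\le18\|v\|^2$. By Cauchy--Schwarz,
\begin{equation}\label{eq:reverse}
\|v\|^2\le18\,\|(2+H^2)^{-1/2}v\|^2 .
\end{equation}
Hence $\|TW^{1/2}\|\lesssim\sqrt\varepsilon$. The matrix $J=V-H/\sqrt2=-T(2+H^2)^{-1}/\sqrt2$ obeys $J^2\le T^2$ and $(JH)^2\le T^2$. So $\|JW^{1/2}\|$ and $\|JHW^{1/2}\|$ are also $O(\sqrt\varepsilon)$.

\emph{Step 2: rotating $V$.}
Let $K$ be a random Hermitian matrix, which may also depend on further random variables. Put
\[
w(K)=\sum_{j=0}^2\|KH^jW^{1/2}\|,\qquad L=e^{iK}-\id .
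\]
Since $e^{iK}V$ is a contraction, (\ref{eq:V}) gives $\operatorname{Re}\E\Tr LVB\le\varepsilon$. Expand
\[
VB=\frac{HWH+H^2W}{2\sqrt2}+\frac{JWH+JHW}2 .
\]
As $LL^\dagger\le K^2$, Step 1 and Cauchy--Schwarz show that the second fraction contributes $O(\sqrt\varepsilon\,w(K))$. In the first fraction, write $L=iK+K\varphi(K)K$ with $|\varphi|\le1/2$. The term with $\varphi$ contributes $O(w(K)^2)$. The term $iK$ contributes $\E\Tr(iK[H^2,W])/(4\sqrt2)$. Thus
\[
\E\Tr(iK[H^2,W])\lesssim\varepsilon+\sqrt\varepsilon\,w(K)+w(K)^2 .
\]
Replace $K$ by $\pm\sqrt\varepsilon K/w(K)$, and split a general $K$ into Hermitian and anti-Hermitian parts. For every random matrix $K$, we obtain
\begin{equation}\label{eq:star}
|\E\Tr K[H^2,W]|\lesssim\sqrt\varepsilon\,\big(w(K)+w(K^\dagger)\big).
\end{equation}

\emph{Step 3: a symmetrised weight.}
Define
\[
\widetilde W=\E HWH,\quad S=W+\widetilde W,\quad\psi=S^{1/2},\quad\gamma=\|[H,\psi]\|,\quad\Delta=H\widetilde W-WH .
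\]
The matrices $\widetilde W$, $S$ and $\psi$ are block diagonal. We claim that, for every random matrix $K$,
\begin{equation}\label{eq:key}
|\langle K,\Delta\rangle|+|\langle K,\Delta^\dagger\rangle|\lesssim\sqrt\varepsilon\,\big(\|K\psi\|+\|\psi K\|+\gamma\|K\|_\sharp\big).
\end{equation}
By taking adjoints, it suffices to bound the first term. Project $K$ entrywise onto the linear functions of the real Gaussians underlying $H$, and call the result $F$. This leaves $\langle K,\Delta\rangle$ unchanged and increases none of the norms on the right.

Let $H'$ be an independent copy of $H$, built from $X'$. Let $H_\omega$ be the copy built from $(X+\omega X')/\sqrt2$. With $\E'$ the average over $X'$,
\[
\Delta=\E'[HH',W]H',\qquad HH'=\sum_{\omega^4=1}c_\omega H_\omega^2,\qquad c_\omega=\tfrac12(\omega\id\oplus\bar\omega\id).
\]
The $c_\omega$ commute with $W$ and $\psi$. Hence
\[
\langle F,\Delta\rangle=\sum_\omega\E\Tr\big(H'F^\dagger c_\omega[H_\omega^2,W]\big).
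\]
Apply (\ref{eq:star}) to each term, with $H_\omega$ in place of $H$. By Lemma \ref{lem:mult} and $W\le\psi^2$, the resulting quantities $w$ are bounded by a constant times a sum of terms $\|Fp\psi\|$ and $\|F^\dagger p\psi\|$. Here $p$ is a product of at most three factors from $H'$, $H_\omega$, $c_\omega$. Lemma \ref{lem:mult} gives $\|[p,\psi]\|\lesssim\gamma$, and then
\[
\|Fp\psi\|\le\|F\psi p\|+\|F[p,\psi]\|\lesssim\|F\psi\|+\gamma\|F\|_\sharp .
\]
The same bound holds for $F^\dagger$, and (\ref{eq:key}) follows.

\emph{Step 4: $\psi$ nearly commutes with $H$.}
Let $t=1/6$, $u=e^{itH}$, $\Theta=u\psi u^\dagger-\psi$ and $\Omega=u\psi u^\dagger+\psi$. Lemma \ref{lem:mult} gives $\|[H,[H,\psi]]\|\le4\sqrt2\,\gamma$. By Taylor's formula,
\[
t\gamma/2\le\|\Theta\|\le t\gamma .
\]
The Hermitian matrix $K_0=2\int_0^\infty e^{-s\Omega}\Theta e^{-s\Omega}\,ds$ solves $\Omega K_0+K_0\Omega=2\Theta$. From $-\Omega\le\Theta\le\Omega$ we get $\|K_0\|_\infty\le1$. In an eigenbasis of $\Omega$ one sees that $\|K_0\Omega\|\le2\|\Theta\|$. As $\psi=(\Omega-\Theta)/2$, it follows that $\|K_0\psi\|\lesssim\gamma$.

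Now
\[
uSu^\dagger-S=\tfrac12(\Omega\Theta+\Theta\Omega)=i\int_0^te^{isH}[H,S]e^{-isH}\,ds .
\]
Pairing with $K_0$ yields
\[
\|\Theta\|^2=|\langle K,[H,S]\rangle|,\qquad K=\int_0^te^{-isH}K_0e^{isH}\,ds .
\]
This $K$ is Hermitian, with $\|K\|_\infty\le t$. Also $\|K\psi\|\lesssim\gamma$, since $\|[e^{isH},\psi]\|\le s\gamma$. Because $[H,S]=\Delta-\Delta^\dagger$, (\ref{eq:key}) gives $\gamma^2\lesssim\sqrt\varepsilon\,\gamma$. Thus $\gamma\lesssim\sqrt\varepsilon$.

\emph{Step 5: the cubic relation for the weight $S$.}
Direct expansion shows that
\[
T\widetilde W-WT=H^2\Delta-H\Delta^\dagger H+\Delta H^2-2\Delta .
\]
Pairing with $T$, we find
\[
\|T\psi\|^2=2\|TW^{1/2}\|^2+2\langle H^2T-T,\Delta\rangle-\langle H^2T,\Delta^\dagger\rangle .
\]
The matrices $K=T$ and $K=H^2T$ are Hermitian. By Lemma \ref{lem:mult} they satisfy $\|K\psi\|\lesssim\|T\psi\|$ and $\|K\|_\sharp\lesssim1$. So (\ref{eq:key}) gives $\|T\psi\|^2\lesssim\varepsilon+\sqrt\varepsilon\,(\|T\psi\|+\gamma)$, whence $\|T\psi\|\lesssim\sqrt\varepsilon$.

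Finally, let $\psi_2$ be the second diagonal block of $\psi$. Then $\psi_2^2=Z+\E X^\dagger YX$ has trace $1$. The matrices $[X^\dagger X,\psi_2]$ and $(XX^\dagger X-2X)\psi_2$ are blocks of $[H^2,\psi]$ and $T\psi$, so both have norm $O(\sqrt\varepsilon)$. Proposition \ref{prop:dim} now gives $\varepsilon\ge c/\log d$.
\qed

\subsection{Proof of Theorem \ref{thm:dist}}

We first show that every $M\ge0$ on $\C^d\otimes\C^d$ satisfies
\begin{equation}\label{eq:groth}
m:=\max_{U\text{ unitary}}\bra UM\ket U\ \ge\ \lambda\max_{\rho\in\cN}\Tr M\rho .
\end{equation}
Let $\rho$ attain the maximum $\nu$ on the right, and let $X$ be its Gaussian Kraus operator. This semidefinite program is strictly feasible. Duality thus gives Hermitian $Y,Z$ with
\[
M\le N:=Y\otimes\id+\id\otimes Z^T,\qquad\tau(Y+Z)=\nu .
\]
Since $N\ge0$, we may move a multiple of $\id$ from one of $Y,Z$ to the other so that both are positive semidefinite. From $\Tr(N-M)\rho=0$ we get $M\ket X=\ket{YX+XZ}$. Therefore
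\[
\tau|YX+XZ|=\max_U|\bra UM\ket X|\le\sqrt{m\,\bra XM\ket X}.
\]
Taking expectations and using Proposition \ref{prop:khin}, we obtain $(1/\sqrt2+c/\log d)\,\nu\le\sqrt{m\nu}$. This proves (\ref{eq:groth}).

Now let $\Phi\in\cN$, and suppose that no $\Psi\in\cM$ has $\rho_\Psi\ge\lambda\rho_\Phi$. Then $\lambda\rho_\Phi$ can be separated from the closed convex set $\{\sigma-P:\sigma\in\cM,\ P\ge0\}$. The separating functional is some $M\ge0$ that violates (\ref{eq:groth}). So such a $\Psi$ exists.

We may take $c$ so small that $\lambda<1$. Then $\Xi=(\Psi-\lambda\Phi)/(1-\lambda)$ is a unital channel, and $\frac12\|\Phi-\Psi\|_\diamond\le1-\lambda$. The lower bound in the theorem follows from (\ref{eq:example}) and Lemma \ref{lem:thin}.
\qed

\textit{Remark.}
Together with (\ref{eq:example}), inequality (\ref{eq:groth}) shows that the best constant in the little non-commutative Grothendieck inequality for $d\times d$ matrices is $2-\Theta(1/\log d)$. The dimension of the Haagerup--Itoh examples is thus optimal up to a constant factor in the exponent.

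\subsection{The Measure $D$}

\begin{property}
The maximum of $D$ over $\cN$ lies between $(1-C/\log d)\sqrt{2/d}$ and $\sqrt{2/d}$. For every $\eta>0$, it is NP-hard to distinguish $D(\Phi)=0$ from $D(\Phi)\ge(1-\eta)\sqrt{2/d}$.
\end{property}
\textit{Proof.}
By Carath\'eodory's theorem, the continuous decomposition $\rho_\Phi=\E\ket X\bra X$ may be used in the definition of $D$. With (\ref{eq:moments}) it gives
\[
D(\Phi)\le\frac{\sqrt2}d\,\E\|XX^\dagger-\tau(XX^\dagger)\id\|_2\le\frac{\sqrt2}d\,\|XX^\dagger-\id\|=\sqrt{2/d}.
\]
The other statements follow from Lemma \ref{lem:thin}, applied to (\ref{eq:example}) and to Theorem \ref{thm:hard}.
\qed

This corrects the value $\sqrt{2(d-1)/d}$ stated in \cite{AS} for the maximum over $\cN$. The channel used there to attain it is not unital.

\section{Entanglement of Assistance}\label{sec:eoa}

A channel is random unitary exactly when $E_A=\log d$ \cite{AS}. Proposition \ref{prop:dim} also shows how small $E_A$ can be.

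\begin{property}
$\min_{\Phi\in\cN}E_A(\Phi)=\log(d/2)+\Theta(1/\log d)$.
\end{property}
\textit{Proof.}
The upper bound follows from Lemma \ref{lem:thin} and (\ref{eq:example}). For the lower bound, use the Gaussian decomposition and put $y=X^\dagger X$. By Jensen's inequality,
\[
E_A\ge\log d+\E\,\tau(y)\log\tau(y)-\E\,\tau(y\log y)\ge\log d-\E\,\tau(y\log y).
\]
The inequality $\log x\le x-1-(x-1)^2/(2+2x)$, applied to $x=y/2$, together with (\ref{eq:moments}) gives
\[
\E\,\tau(y\log y)\le\log2-\tfrac14\,\E\,\tau\big(y(y-2)^2(2+y)^{-1}\big).
\]
As in (\ref{eq:reverse}), the last expectation is at least $\|(XX^\dagger X-2X)\psi\|^2/18$ with $\psi=\id/\sqrt d$. This $\psi$ commutes with $X^\dagger X$, so Proposition \ref{prop:dim} bounds the expectation below by $c/\log d$.
\qed

\section{Conclusions}

The distance from a unital channel to the random unitary channels ranges from $0$ to $1/2-\Theta(1/\log d)$, and it is NP-hard to tell the two ends of this range apart. The same holds for the measure $D$, whose range is smaller than previously stated. Unless P${}={}$NP, every efficient test that accepts all random unitary channels must also accept some unital channels that are almost as far from them as possible. An efficient method for detecting non-classical noise therefore has to use prior information about the channel.

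Our proof fixes the order of the term $1/\log d$, but not its coefficient. Finding that coefficient remains open.

\end{document}
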